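\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{On the torsion in the tensor powers of a module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
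Over a regular local ring of dimension $d$, the $d$-th tensor power of a non-free module has torsion, by a theorem of Auslander. Celikbas, Iyengar, Piepmeyer and Wiegand asked whether every local domain has an integer that plays the role of $d$ for all modules at once. We prove that this is so in dimension one, where the multiplicity works, and for excellent domains of dimension two. In arbitrary dimension we find such an integer for maximal Cohen-Macaulay modules over isolated singularities, and for all modules when torsion-freeness is strengthened to Serre's condition $(S_{d-1})$. Examples show that the multiplicity is the optimal bound, and that no function of the embedding dimension can replace it. The general question remains open in dimension at least three.
\end{abstract}

\maketitle

The tensor powers of a finitely generated module $M$ over a Noetherian local domain $R$ detect whether $M$ is free. The basic result in this direction is due to Auslander \cite{Au}, and was completed by Lichtenbaum \cite{Li} in the ramified case: if $R$ is regular of dimension $d>0$ and $M^{\otimes n}$ is torsion-free for some $n\geq d$, then $M$ is free. The proof rests on the rigidity of Tor, which fails over most singular rings. Celikbas, Iyengar, Piepmeyer and Wiegand \cite{CIPW} showed that, over any local domain, the tensor powers of a non-free module do have torsion from some point on. Their bound depends on the module, and they asked whether this dependence can be removed (see Question \ref{Q} in Section 1). {\em Let $R$ be a local domain. Is there an integer $b$, depending only on $R$, such that $M^{\otimes n}$ has torsion for every non-free $M$ and every $n\geq b$?}

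The positive answers that we know of all come from the rigidity of Tor. They concern:
\begin{itemize}
\item regular local rings, with $b=\dim R$ (\cite{Au}, \cite{Li});
\item hypersurfaces of dimension one, with $b=2$ (Huneke and Wiegand \cite{HW});
\item other hypersurfaces whose modules are rigid, where Auslander's argument can be repeated (see Dao \cite{Da} for such rings).
\end{itemize}
There are also freeness criteria over complete intersections of small codimension, under stronger assumptions on the depth of the tensor powers \cite{HJW}. We are not aware of an answer for arbitrary domains in any positive dimension.

Here we replace rigidity by multiplicities. The strategy is that of Mantero and Xie \cite{MX}, who used it to prove that certain conormal modules are not Cohen-Macaulay. One goes modulo a minimal reduction, where Cohen-Macaulayness turns a multiplicity into a length, and compares this length with the one forced by the equations. We apply this comparison to the ideal generated by the entries of a presentation of $M$. In dimension two it handles the modules having relations of small order, and we treat the others by a direct construction. Our results can be summarized as follows.

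\begin{Theorem}\label{Main}
Let $R$ be a Noetherian local domain of dimension $d\geq 1$ and multiplicity $e(R)$. In each statement below $M$ ranges over the finitely generated non-free $R$-modules, and $b$ depends only on $R$.
\begin{enumerate}[{\rm (a)}]
\item If $d=1$, then $M^{\otimes n}$ has torsion for all $n\geq e(R)$.
\item If $d=2$ and $R$ is excellent, there is $b$ such that $M^{\otimes n}$ has torsion for all $n\geq b$.
\item Suppose that $R$ is an excellent Cohen-Macaulay isolated singularity, containing a field and with perfect residue field. There is $b$ such that $M^{\otimes n}$ has torsion for all $n\geq b$, provided that $M$ is maximal Cohen-Macaulay.
\item For any $d$ and all $n\geq e(R)$, the module $M^{\otimes n}$ is not maximal Cohen-Macaulay. If $d\geq 2$ and $R$ is excellent, there is $b$ such that $M^{\otimes n}$ fails Serre's condition $(S_{d-1})$ for all $n\geq b$.
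\end{enumerate}
\end{Theorem}

The bound $e(R)$ in (a) and (d) is sharp, for every value of the multiplicity and of the dimension. Moreover, sets of general points in $\mathbb P^2$ give one-dimensional domains of embedding dimension three for which $b$ has to be arbitrarily large. This contrasts with the value $b=2$ for plane curves.

Parts (a) and (b) settle the question for curves and for excellent surfaces. We do not settle it in general. It stays open for arbitrary modules when $d\geq 3$, and for non-excellent domains when $d=2$.

The paper is organized as follows. Section 1 contains the estimates on numbers of generators and the torsion element that we use throughout. In Section 2 we study Cohen-Macaulay tensor powers and prove (a). Section 3 deals with isolated singularities. Section 4, the core of the paper, treats finite algebras over two-dimensional regular rings. From it we deduce (b) and the rest of (d) in Section 5. The examples are in Section 6, which ends with a question on the best possible value of $b$.

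\section{Preliminaries}

All rings are Noetherian and all modules over them are finitely generated. We write $\mu(-)$ for the minimal number of generators, $\lambda(-)$ for length and $e(-)$ for Hilbert-Samuel multiplicity. A module $N$ satisfies $(S_j)$ if $\depth N_\p\geq\min\{j,\height\p\}$ for all primes $\p$. Over a domain, $(S_1)$ means torsion-free. The problem we study is the following.

\begin{Question}[\cite{CIPW}]\label{Q}
Let $R$ be a local domain. Does there exist an integer $b$ such that $M^{\otimes n}$ has non-zero torsion for every non-free $R$-module $M$ and every $n\geq b$?
\end{Question}

Let $(R,\m)$ be a local ring and write $M=F/\Omega$, with $F$ free and $\Omega\subseteq\m F$. We denote by $\fa(M)$ the ideal generated by the coordinates of the elements of $\Omega$. For $M\neq0$ it is the Fitting ideal of index $\mu(M)-1$. Thus $M$ is free if and only if $\fa(M)=0$, and $\fa(M\otimes_RB)=\fa(M)B$ for every local homomorphism $R\to B$.

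\begin{Remark}\label{flat}
Let $R\to R'$ be a flat local map such that $\m R'$ is the maximal ideal of $R'$. Extension to $R'$ commutes with tensor powers and preserves dimensions, depths, multiplicities and numbers of generators. We use this for the completion, and for the ring $R[T]_{\m R[T]}$. The latter has infinite residue field, and it is a domain, or excellent, if $R$ is.
\end{Remark}

The next two estimates are classical, see \cite{Sa}. In both of them a multiplicity is read as a length modulo a minimal reduction.

\begin{Lemma}\label{gens}
Let $(B,\n)$ be a Cohen-Macaulay local ring of dimension $d\geq1$.
\begin{enumerate}[{\rm (a)}]
\item If $d=1$ and $L$ is a submodule of a module generated by $g$ elements, then $\mu(L)\leq g\,e(B)$.
\item If $\fa$ is an $\n$-primary ideal, then $\mu(\fa)\leq e(\fa)+d-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that the residue field is infinite.

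(a) After taking a preimage we may assume that $0\neq L\subseteq B^g$, so that $L$ is Cohen-Macaulay of dimension one. If $(x)$ is a minimal reduction of $\n$, then
$$\mu(L)\leq\lambda(L/xL)=e(x;L)\leq e(x;B^g)=g\,e(B).$$

(b) A minimal reduction $\q$ of $\fa$ has $d$ generators, and $\lambda(B/\q)=e(\fa)$. Therefore $\mu(\fa)\leq d+\lambda(\fa/\q)\leq d+e(\fa)-1$.
\end{proof}

The antisymmetric tensor in the next proof is the one used in \cite{CIPW}. What we add is that its degree can be bounded in terms of the ideal $\fa(M)$, with no reference to the size of $M$.

\begin{Proposition}\label{anti}
Let $(R,\m)$ be a local ring and $M$ a non-free $R$-module. For every $n\geq\mu(\fa(M))$, the module $M^{\otimes n}$ contains a non-zero element annihilated by $\fa(M)$.
\end{Proposition}

\begin{proof}
Set $t=\mu(\fa(M))$ and let $\kappa_1,\dots,\kappa_m$ generate $\Omega$. Then $\kappa=(\kappa_1,\dots,\kappa_m)$ is a relation of $M^{\oplus m}$ whose coordinates generate $\fa(M)$. The tensor powers of $M^{\oplus m}$ are direct sums of copies of those of $M$. So we may assume that $M$ itself has such a relation $\kappa$.

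Choose coordinates $a_1,\dots,a_t$ of $\kappa$ that generate $\fa(M)$, and express the other coordinates in terms of them. This rewrites $\kappa$ as $\sum_{i=1}^ta_if_i$, where $f_1,\dots,f_t$ is part of a basis of $F$. Let $m_i\in M$ be the image of $f_i$, and set
$$w=\sum_{\pi\in S_t}\operatorname{sgn}(\pi)\,m_{\pi(1)}\otimes\cdots\otimes m_{\pi(t)}.$$
This expression is multilinear and alternating in $m_1,\dots,m_t$. Since $a_im_i=-\sum_{j\neq i}a_jm_j$, we get $a_iw=0$ for every $i$. The $m_i$ are linearly independent in $M/\m M$, so $w\otimes m_1^{\otimes(n-t)}$ has non-zero image in $(M/\m M)^{\otimes n}$. This is the required element.
\end{proof}

The proofs in the next sections follow a common plan.
\begin{enumerate}[I.]
\item Use the assumption on the depth of $M^{\otimes n}$ to pass to a ring of dimension one or two. (This step is not needed in Section 3.)
\item Bound $\mu(\fa(M))$ by a multiplicity that depends only on the ring, by means of Lemma \ref{gens}.
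\item Apply Proposition \ref{anti}.
\item In dimension two, Step II fails when the relations of $M$ vanish to high order. In that case, produce a torsion element from a $2\times2$ determinant.
\end{enumerate}

\section{Cohen-Macaulay tensor powers}

In this section we show that the multiplicity of a domain limits the tensor powers that can be maximal Cohen-Macaulay. No assumption of excellence is needed.

\begin{Theorem}\label{CM}
Let $(R,\m)$ be a local domain of dimension $d\geq1$. If $M^{\otimes n}$ is maximal Cohen-Macaulay for some $n\geq e(R)$, then $M$ is free.
\end{Theorem}

\begin{proof}
By Remark \ref{flat} we may assume that the residue field is infinite. Suppose that $M$ is not free, and pick $0\neq f\in\fa(M)$. Let $\underline y=y_1,\dots,y_{d-1}$ be general linear combinations of generators of $\m$. They form a superficial sequence, and $(f,\underline y)$ is $\m$-primary. In particular $\overline R=R/(\underline y)$ has dimension one and multiplicity $e(R)$, by \cite[Proposition 11.1.9]{SH}. Hence $B=\overline R/H^0_\m(\overline R)$ is a one-dimensional Cohen-Macaulay ring with $e(B)=e(R)$.

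The sequence $\underline y$ is part of a system of parameters, so it is regular on $M^{\otimes n}$. Thus $M^{\otimes n}\otimes_R\overline R$ has depth one. It is therefore annihilated by $H^0_\m(\overline R)$, and it coincides with the $n$-th tensor power of the $B$-module $M\otimes_RB$.

The ideal $\fa(M\otimes_RB)$ contains the image of $f$, so it is primary to the maximal ideal of $B$. By Lemma \ref{gens}(a) it has at most $e(R)\leq n$ generators. Proposition \ref{anti} now shows that $(M\otimes_RB)^{\otimes n}$ has depth zero, a contradiction.
\end{proof}

In dimension one a non-zero module is torsion-free exactly when it is maximal Cohen-Macaulay. So we obtain part (a) of Theorem \ref{Main}.

\begin{Corollary}\label{curves}
Question \ref{Q} has a positive answer for every local domain $R$ of dimension one, with $b=e(R)$.
\end{Corollary}

\section{Isolated singularities}

In higher dimension the number of generators of an ideal is unbounded. We show here that it stays bounded for the ideals $\fa(M)$ attached to maximal Cohen-Macaulay modules over an isolated singularity. We rely on the following known result.

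\begin{Theorem}[{\cite[Chapter 6]{Yo}, \cite[Chapter 15]{LW}}]\label{faithful}
Let $(R,\m)$ be a complete Cohen-Macaulay local ring of positive dimension that contains a field, has perfect residue field and has an isolated singularity. There is an $\m$-primary ideal $\fc$ such that $\fc\Ext^1_R(M,N)=0$ for every maximal Cohen-Macaulay module $M$ and every module $N$.
\end{Theorem}

\begin{Theorem}\label{isolated}
Let $R$ be as in Theorem \ref{Main}{\rm (c)}, and let $\fc\subseteq\widehat R$ be as in Theorem \ref{faithful}. If $M$ is a non-free maximal Cohen-Macaulay $R$-module, then $M^{\otimes n}$ has torsion for every $n\geq e(\fc)+d-1$.
\end{Theorem}

\begin{proof}
Since $R$ is excellent, $\widehat R$ has an isolated singularity, so $\fc$ exists. Write $M=F/\Omega$ as in Section 1. The module $\Omega$ is non-zero and torsion-free, hence faithful, and so is $\widehat\Omega$. Set $\fa=\fa(\widehat M)$.

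Let $c\in\fc$. It annihilates the class of $0\to\widehat\Omega\to\widehat F\to\widehat M\to0$, so multiplication by $c$ on $\widehat\Omega$ extends to a map $\widehat F\to\widehat\Omega$. As $\widehat\Omega\subseteq\fa\widehat F$, it follows that $c\,\widehat\Omega\subseteq\fa\,\widehat\Omega$. By the determinant trick, $c$ is integral over $\fa$.

Consequently $\fa$ is primary to the maximal ideal and $e(\fa)\leq e(\fc)$. Lemma \ref{gens}(b) gives $\mu(\fa)\leq e(\fc)+d-1$. By Proposition \ref{anti} the module $\widehat M^{\otimes n}$ has depth zero for $n\geq e(\fc)+d-1$. Then $M^{\otimes n}$ has depth zero as well, so it has torsion.
\end{proof}

\section{Surfaces}

We now turn to arbitrary modules in dimension two. Completing a domain, or cutting it by hyperplanes, need not produce a domain. For this reason we work in the following generality.

\begin{Setting}\label{set}
Let $(A,\n)$ be a complete regular local ring of dimension two with infinite residue field. Write $\n=(x,y)$ and let $K$ be the fraction field of $A$. Let $(S,\m)$ be a local $A$-algebra, generated by $g$ elements as an $A$-module, such that:
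\begin{enumerate}[{\rm (i)}]
\item $S_\q$ is a free $A_\q$-module for every prime $\q\neq\n$ of $A$;
\item $L=S\otimes_AK$ is a non-zero product of separable field extensions of $K$.
\end{enumerate}
We denote by $U$ the punctured spectrum of $S$.
\end{Setting}

We first fix some data that depend only on $A$ and $S$.

Extend the $\n$-adic order valuation of $K$ to a valuation $v$ of an algebraic closure $\overline K$. There are $\dim_KL\leq g$ homomorphisms of $A$-algebras $\sigma:S\to\overline K$, and each extends to $L$. Set $v_\sigma=v\circ\sigma$ and $P_\sigma=\ker(\sigma|_S)$. The function $v_\sigma$ is non-negative on the elements of $L$ that are integral over $A$, and it is positive on $\m$. By (ii) the ring $S_{P_\sigma}$ is a field, so there is
$$z_\sigma\in S\setminus P_\sigma\qquad\text{with}\qquad z_\sigma P_\sigma=0.$$

Next we choose $0\neq c\in A$ with two properties:
\begin{equation}\label{c1}
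c\,H^0_\m(S)=c\,H^1_\m(S)=0,
\end{equation}
and there is $\epsilon=\sum_is_i\otimes s_i'\in S\otimes_AS$ such that
\begin{equation}\label{c2}
\sum_is_is_i'=c,\qquad(u\otimes1)\epsilon=(1\otimes u)\epsilon\quad\text{for all }u\in S.
\end{equation}
Condition \eqref{c1} can be met because the two modules have finite length, by (i) and local duality over $A$. Condition \eqref{c2} says that $c$ lies in the Noether different. It is obtained by clearing denominators in the separability idempotent of $L\otimes_KL$. Both conditions pass to multiples of $c$, so they can be satisfied together.

Finally, fix an integer $h$ such that $h\geq2v(c)+v_\sigma(z_\sigma)$ for all $\sigma$, and set
$$X=x^{2h+1},\qquad Y=y^{2h+1}.$$
The ideals $\{u\mid v_\sigma(u)>j\}$ of the complete local ring $S/P_\sigma$ decrease with $j$ and have zero intersection. By Chevalley's lemma \cite{Ch}, every power of the maximal ideal contains one of them. Hence there is an integer $D\geq1$ such that, for all $\sigma$,
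\begin{equation}\label{D}
\fb_\sigma:=\{u\in S\mid v_\sigma(u)>D\}\ \subseteq\ (X,Y)S+P_\sigma.
\end{equation}

We separate the modules according to whether or not $\fa(M)$ lies in one of the ideals $\fb_\sigma$. If it does not, then $\fa(M)$ contains the equation of a plane curve of bounded multiplicity, and Lemma \ref{gens} applies to that curve.

\begin{Lemma}\label{shallow}
In Setting \ref{set}, let $M$ be an $S$-module that is locally free on $U$. Assume that $\fa(M)\not\subseteq\fb_\sigma$ for every $\sigma$. Then $H^0_\m(M^{\otimes n})\neq0$ for all $n\geq1+g\,(v(c)+gD)$.
\end{Lemma}

\begin{proof}
Let $u_1,\dots,u_m$ generate $\fa(M)$, and consider $u=\sum\alpha_iu_i$ with $\alpha_i\in A$. For a given $\sigma$ we have $v_\sigma(u)=\min_iv_\sigma(u_i)\leq D$, unless the residue class of $(\alpha_1,\dots,\alpha_m)$ lies in a certain proper subspace of $(A/\n)^m$. The field $A/\n$ is infinite, so we can choose $u$ with $v_\sigma(u)\leq D$ for all $\sigma$.

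The characteristic polynomial of $u$ acting on $L$ is $\chi(T)=\prod_\sigma(T-\sigma(u))$. Its coefficients lie in $A$, since $A$ is normal. The element $\chi(u)$ belongs to the kernel of $S\to L$, which is $H^0_\m(S)$ by (i). So $c\,\chi(u)=0$ by \eqref{c1}. It follows that
$$f=c\prod_\sigma\sigma(u)$$
is a non-zero element of $\n$ that lies in $uS\subseteq\fa(M)$.

The ring $A/(f)$ is Cohen-Macaulay of dimension one, with multiplicity $v(f)\leq v(c)+gD$. Apply Lemma \ref{gens}(a) to the $A/(f)$-submodule $\fa(M)/fS$ of $S/fS$. We get
$$\mu(\fa(M))\leq1+g\,(v(c)+gD).$$
By Proposition \ref{anti} there is a non-zero $w\in M^{\otimes n}$ with $fw=0$. On $U$ the module $M^{\otimes n}$ is locally free over $S$, and $f$ is a non-zerodivisor by (i). Therefore $w$ vanishes on $U$.
\end{proof}

For the other case we need linear forms on syzygy modules that take values of bounded order. The use of the Noether different to factor a map through a free module is standard, see \cite[Chapter 6]{Yo}.

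\begin{Lemma}\label{trace}
In Setting \ref{set}, let $F$ be a free $S$-module and $\Omega\subseteq F$ a submodule with $H^0_\m(F/\Omega)=0$. Assume that, on $U$, it is a subbundle of $F$ of positive rank. Then for every $\sigma$ there are $\kappa\in\Omega$ and $\ell\in\Hom_S(\Omega,S)$ with $v_\sigma(\ell(\kappa))\leq2v(c)$.
\end{Lemma}

\begin{proof}
Set $\widetilde\Omega=\Gamma(U,\Omega)$. By (i), $\Omega$ is a vector bundle on the punctured spectrum of $A$. Hence the $S$-module $\widetilde\Omega$ is finitely generated and reflexive over $A$. It is then free over $A$, because $A$ is regular of dimension two. The cokernel of $\Omega\to\widetilde\Omega$ is $H^1_\m(\Omega)$, which embeds in $H^1_\m(F)$. By \eqref{c1} it is annihilated by $c$.

By \eqref{c2}, the map
$$\theta:\widetilde\Omega\longrightarrow S\otimes_A\widetilde\Omega,\qquad\xi\longmapsto\sum_is_i\otimes s_i'\xi,$$
is $S$-linear, where $S$ acts on the left factor of the target. Its composition with the multiplication map $S\otimes_A\widetilde\Omega\to\widetilde\Omega$ is multiplication by $c$. The target of $\theta$ is a free $S$-module. Let $\ft$ be the ideal generated by the values of the coordinate functions of $\theta$. Then $c\,\widetilde\Omega\subseteq\ft\,\widetilde\Omega$.

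The determinant trick gives elements $t_j\in\ft^j$ such that $c^m+t_1c^{m-1}+\dots+t_m$ annihilates $\widetilde\Omega$. This element lies in $P_\sigma$, since $\widetilde\Omega_{P_\sigma}\neq0$. Applying $\sigma$, we see that $\ft$ contains an element of value at most $v(c)$. So there are a coordinate function $\ell$ of $\theta$ and an element $\xi\in\widetilde\Omega$ with $v_\sigma(\ell(\xi))\leq v(c)$. Take for $\kappa$ a preimage of $c\,\xi$ in $\Omega$, and compose $\ell$ with $\Omega\to\widetilde\Omega$.
\end{proof}

When the relations vanish to high order, torsion appears already in the square, as it does over a regular ring of dimension two.

\begin{Proposition}\label{deep}
In Setting \ref{set}, let $M$ be an $S$-module that is locally free on $U$, of constant rank $r<\mu(M)$. Assume that $\fa(M)\subseteq\fb_\sigma$ for some $\sigma$. Then $H^0_\m(M^{\otimes n})\neq0$ for all $n\geq2$.
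\end{Proposition}

\begin{proof}
Suppose that $H^0_\m(M^{\otimes n})=0$. Let $F\to M$ be a minimal free cover, and set $F'=F^{\otimes(n-1)}$. Let $N$ and $N'$ be the quotients of $M$ and $M^{\otimes(n-1)}$ by their largest submodules of finite length. Write $N=F/\Omega$ and $N'=F'/\Omega'$. On $U$, the modules $\Omega$ and $\Omega'$ are subbundles of positive rank, because $r<\mu(M)$.

The surjection $M^{\otimes n}\to N\otimes N'$ is an isomorphism on $U$. Its kernel has finite length, so it is zero. Therefore
\begin{equation}\label{ker}
\ker(F\otimes F'\to M^{\otimes n})=\Omega\otimes F'+F\otimes\Omega'.
\end{equation}
The left-hand side is contained in $\fa(M)(F\otimes F')$. Hence $\Omega\subseteq\fb_\sigma F$ and $\Omega'\subseteq\fb_\sigma F'$.

Apply Lemma \ref{trace} to $\Omega$ and to $\Omega'$, and multiply the two resulting relations by $z_\sigma$. We obtain $\kappa\in\Omega$, $\kappa'\in\Omega'$ and linear forms $\ell$ on $\Omega$, $\ell'$ on $\Omega'$ such that
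\begin{equation}\label{small}
v_\sigma(\ell(\kappa))\leq h,\qquad v_\sigma(\ell'(\kappa'))\leq h.
\end{equation}
By \eqref{D} we have $z_\sigma\fb_\sigma\subseteq(X,Y)S$. So we can write
$$\kappa=Xa_1+Ya_2,\qquad\kappa'=Xa_1'+Ya_2',\qquad a_i\in F,\ a_i'\in F'.$$
Consider the determinant $\tau=a_1\otimes a_2'-a_2\otimes a_1'$. It satisfies
\begin{equation}\label{det}
X\tau=\kappa\otimes a_2'-a_2\otimes\kappa',\qquad Y\tau=a_1\otimes\kappa'-\kappa\otimes a_1'.
\end{equation}
Thus the image of $\tau$ in $M^{\otimes n}$ is annihilated by the $\m$-primary ideal $(X,Y)S$, and so it is zero. By \eqref{ker} we have $\tau=\alpha+\beta$, with $\alpha\in\Omega\otimes F'$ and $\beta\in F\otimes\Omega'$. Substituting in \eqref{det} gives
$$p:=\kappa\otimes a_2'-X\alpha=a_2\otimes\kappa'+X\beta,\qquad
p':=\kappa\otimes a_1'+Y\alpha=a_1\otimes\kappa'-Y\beta.$$
Both $p$ and $p'$ therefore lie in $\Sigma=(\Omega\otimes F')\cap(F\otimes\Omega')$, and
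\begin{equation}\label{prod}
\kappa\otimes\kappa'=Xp'+Yp.
\end{equation}

On $U$ the sheaf $\Sigma$ coincides with $\Omega\otimes\Omega'$, since $\Omega$ and $\Omega'$ are subbundles there. So $\ell\otimes\ell'$ induces an $S$-linear map $\Sigma\to\Gamma(U,S)$. By (i), the ring $\Gamma(U,S)$ is a finite $A$-subalgebra of $L$, so $v_\sigma$ is non-negative on it. Applying this map to \eqref{prod}, we find
$$v_\sigma(\ell(\kappa))+v_\sigma(\ell'(\kappa'))\geq\min\{v(X),v(Y)\}=2h+1.$$
This contradicts \eqref{small}.
\end{proof}

Lemma \ref{shallow} and Proposition \ref{deep} cover all cases, and together they give the main result of this section.

\begin{Theorem}\label{surf}
In Setting \ref{set}, put $b(S)=1+g\,(v(c)+gD)$. Let $M$ be an $S$-module that is locally free on $U$, of constant rank smaller than $\mu(M)$. Then $M^{\otimes n}$ has depth zero for every $n\geq b(S)$.
\end{Theorem}

\section{Tensor powers of almost maximal depth}

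We now combine Sections 2 and 4. Two classical facts are needed.

The first is Nagata's inequality \cite[(40.1)]{Na}: if $R$ is an excellent local domain, then $e(R_\p)\leq e(R)$ for every prime $\p$.

The second is the structure theorem of Cohen, with Gabber's refinement in characteristic $p$ (\cite[Th\'eor\`eme 7.1]{GO}, \cite{KS}). Let $R'$ be a reduced equidimensional complete local ring that contains a field or is torsion-free over $\mathbb Z$. Then $R'$ is finite, torsion-free and generically \'etale over a complete regular local subring with the same residue field.

\begin{Theorem}\label{Serre}
Let $(R,\m)$ be an excellent local domain of dimension $d\geq2$. There is an integer $b$ with the following property: if $M^{\otimes n}$ satisfies $(S_{d-1})$ for some $n\geq b$, then $M$ is free.
\end{Theorem}

\begin{proof}
We first attach to $R$ an algebra as in Setting \ref{set}. Let $R'$ be the completion of $R[T]_{\m R[T]}$. By excellence it is reduced and equidimensional. So it is finite, torsion-free and generically \'etale over a complete regular local ring $(A_0,\n_0)$ of dimension $d$ with infinite residue field.

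Choose $0\neq\delta\in A_0$ such that $R'$ is \'etale over $A_0$ where $\delta\neq0$. Let $J\subseteq A_0$ define the locus where $R'$ is not free over $A_0$. This locus has codimension at least two, since $R'$ is torsion-free. By prime avoidance there is a part $\underline y=y_1,\dots,y_{d-2}$ of a regular system of parameters of $A_0$ such that $\delta\notin(\underline y)$ and $J+(\underline y)$ contains a power of $\n_0$. Then $A=A_0/(\underline y)$ and $S=R'/(\underline y)R'$ are as in Setting \ref{set}. We claim that
$$b=\max\{e(R),\,b(S)\}$$
has the required property.

Let $M$ be non-free, and assume that $M^{\otimes n}$ satisfies $(S_{d-1})$ for some $n\geq b$. This module is non-zero and torsion-free. For $\p\neq\m$, its localization at $\p$ is maximal Cohen-Macaulay, and $n\geq e(R_\p)$. By Theorem \ref{CM}, $M$ is locally free on the punctured spectrum. Its rank is smaller than $\mu(M)$, because $R$ is a domain and $M$ is not free. So $M\otimes_RS$ satisfies the assumptions of Theorem \ref{surf}, and $(M\otimes_RS)^{\otimes n}$ has depth zero.

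On the other hand, $N=M^{\otimes n}\otimes_RR'$ has depth at least $d-1$. Hence it has a free resolution
$$0\longrightarrow G_1\longrightarrow G_0\longrightarrow N\longrightarrow0$$
over $A_0$. At the prime $(\underline y)$, the module $N$ is projective over $R'$, and $R'$ is free over $A_0$. The resolution therefore splits at this prime, and $G_1\otimes A\to G_0\otimes A$ is injective. Thus $N\otimes_{A_0}A=(M\otimes_RS)^{\otimes n}$ has projective dimension at most one over the two-dimensional regular ring $A$. Its depth is then positive, a contradiction.
\end{proof}

Theorems \ref{CM} and \ref{Serre} give part (d) of Theorem \ref{Main}, and Theorem \ref{isolated} gives part (c). Part (b) is the case $d=2$ of Theorem \ref{Serre}.

\begin{Corollary}
Question \ref{Q} has a positive answer for every excellent local domain of dimension two.
\end{Corollary}

Reflexive modules over normal domains satisfy $(S_2)$. So the case $d=3$ has the following consequence.

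\begin{Corollary}
Let $R$ be an excellent normal local domain of dimension three. There is an integer $b$ such that $M$ is free whenever $M^{\otimes n}$ is reflexive for some $n\geq b$.
\end{Corollary}

\section{Examples and sharpness of the main result}

We first show that the bound in Theorem \ref{CM} and Corollary \ref{curves} cannot be lowered.

\begin{Example}\label{mono}
Let $k$ be a field, $e\geq2$ and $R=k[\![t^e,t^{e+1},\dots,t^{2e-1}]\!]$, a domain of multiplicity $e$. There is a non-free $R$-module $M$ such that $M^{\otimes n}$ is torsion-free for $1\leq n\leq e-1$.

Consequently, for every $d\geq1$ there is a local domain of dimension $d$ and multiplicity $e$ with a non-free module whose $(e-1)$-st tensor power is maximal Cohen-Macaulay.
\end{Example}

\begin{proof}
Set $V=k[\![t]\!]$, so that $\m=t^eV$ and $R=k+\m$. Let $W=k^e$ and $\nu=(1,t,\dots,t^{e-1})\in V\otimes_kW$. Define
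$$M=(R\otimes_kW)/\m\nu.$$
This module has $e$ minimal generators and rank $e-1$, so it is not free.

Fix $n\leq e-1$. Let $\mathcal S\subseteq V\otimes_kW^{\otimes n}$ be the $V$-submodule spanned by the tensors having $\nu$ as one of their factors. It is a direct summand, because $\nu$ is part of a basis of $V\otimes_kW$. We have $M^{\otimes n}=(R\otimes_kW^{\otimes n})/t^e\mathcal S$. A torsion element is therefore represented by some
$$\xi=w+t^e\xi'\in\mathcal S,\qquad w\in W^{\otimes n},\quad\xi'\in V\otimes_kW^{\otimes n}.$$
It suffices to prove that $w=0$, for then $\xi\in t^e\mathcal S$.

Let $\mathcal P_j$ be the space of polynomials in $k[s_1,\dots,s_n]$ of degree at most $j$ in each variable. Identify the dual of $W$ with the polynomials in one variable of degree less than $e$, so that pairing with $\nu$ is evaluation at $t$. Then $w$ is a linear form on $\mathcal P_{e-1}$.

For $G\in\mathcal P_{e-2}$, the polynomial $G\prod_i(s_i-t)$ pairs to zero with $\mathcal S$. Its pairing with $w$ thus lies in $t^eV$. That pairing is a polynomial in $t$ of degree at most $n<e$, so it is zero. Hence $w$ vanishes on $\varepsilon_j\mathcal P_{e-2}$ for $0\leq j\leq n$, where the $\varepsilon_j$ are the elementary symmetric polynomials.

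These subspaces span $\mathcal P_{e-1}$. Indeed, the $\varepsilon_j$ define a finite map $\pi:(\mathbb P^1)^n\to\mathbb P^n$ with $\pi^*\mathcal O(1)=\mathcal O(1,\dots,1)$. Let $\mathcal G=\pi_*\mathcal O(e-2,\dots,e-2)$. For $1\leq i\leq n$ we have $e-2-i\geq-1$, so $H^i(\mathcal G(-i))=0$ by the K\"unneth formula. By Castelnuovo-Mumford regularity \cite[Lecture 14]{Mu}, the map
$$H^0(\mathcal O(1))\otimes H^0(\mathcal G)\longrightarrow H^0(\mathcal G(1))$$
is surjective, which is our claim. Therefore $w=0$.

For the last statement, extend $M$ to $R[\![y_1,\dots,y_{d-1}]\!]$.
\end{proof}

The embedding dimension of these rings grows with $e$. The next example shows that $b$ is already unbounded among space curves.

\begin{Example}\label{points}
For every $m\geq1$ there are a one-dimensional local domain $R$ of embedding dimension three and a non-free $R$-module $M$ such that $M^{\otimes n}$ is torsion-free for $1\leq n\leq m+1$.
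\end{Example}

\begin{proof}
Let $e=\binom{m+2}{2}$ and $K=\mathbb Q(u_1,v_1,\dots,u_e,v_e)$. Let $\Gamma\subseteq\mathbb P^2_K$ be the set of the $e$ generic points $(1:u_i:v_i)$, and let $T$ be its homogeneous coordinate ring. For $j\geq m$, evaluation identifies $T_j$ with the space of all functions on $\Gamma$.

For $\Delta\subseteq\Gamma$, let $J_\Delta\subseteq T$ be the ideal of $\Gamma\setminus\Delta$. In each degree $j\geq m$ it consists of the functions supported on $\Delta$. Suppose that $|\Delta|\leq m+1$. Then $\Gamma\setminus\Delta$ contains $\binom{m+1}{2}$ generic points, so $J_\Delta$ is zero in degrees less than $m$. Hence $J_\Delta=\sum_{p\in\Delta}J_{\{p\}}$.

Set $M_K=\bigoplus_{p\in\Gamma}T/J_{\{p\}}$. It has $e$ minimal generators and constant rank $e-1$. For $n\leq m+1$, its $n$-th tensor power is a direct sum of rings $T/J_\Delta$. These are coordinate rings of non-empty sets of points, so they are Cohen-Macaulay of dimension one.

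The symmetric group $S_e$ acts on $K$ by permuting the pairs $(u_i,v_i)$, and it acts semilinearly on $T$ and on $M_K$. By Galois descent, $T$ and $M_K$ are obtained by extension of scalars from their invariants. The ring $T^{S_e}$ is a domain, since $S_e$ permutes the minimal primes of $T$ transitively. Take for $R$ and $M$ the localizations of $T^{S_e}$ and $M_K^{S_e}$ at the homogeneous maximal ideal. The required properties can be checked after the field extension.
\end{proof}

The integer $b(S)$ of Theorem \ref{surf} depends on more than the multiplicity, and we do not know whether this is necessary. We end by proposing a precise form of Question \ref{Q}.

\begin{Question}
Let $R$ be a local domain of dimension $d\geq1$ and $M$ a non-free $R$-module. Does $M^{\otimes n}$ have torsion for every $n\geq e(R)+d-1$?
\end{Question}

The answer is positive for regular rings, by the theorem of Auslander and Lichtenbaum, and for $d=1$, by Corollary \ref{curves}. By Lemma \ref{gens}(b) and Proposition \ref{anti}, it is also positive when $R$ is Cohen-Macaulay and $\fa(M)$ is a reduction of $\m$.

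\end{document}
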